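\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,geometry,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\begin{document}
\onehalfspace

\title{Induced Matchings in Regular Graphs of Odd Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every sufficiently large odd $\Delta$, we prove that a $\Delta$-regular graph of order $n$ has an induced matching with at least $n/\rho(\Delta)$ edges, where $\rho(\Delta)=\frac12(5\Delta-5-\sqrt{15})+o(1)$ is given explicitly. The bound is best possible, and we determine all extremal graphs. The same formula gives $\rho(3)=6$, the value obtained for cubic graphs by Joos, Rautenbach, and Sasse (Induced matchings in subcubic graphs, SIAM J. Discrete Math. 28 (2014) 469-473). Our construction disproves their conjecture on regular graphs of odd degree for every odd $\Delta\geq 5$.
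\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $n(G)$ and $m(G)$ denote the order and the size of a graph $G$. A matching is {\it induced} if no edge joins two of its edges. The {\it strong matching number} $\nu_s(G)$ is the largest size of an induced matching of $G$, and the {\it strong chromatic index} $\chi_s'(G)$ is the least number of induced matchings covering $E(G)$. A {\it blow-up of $C_5$} consists of five independent sets, its {\it parts}, in which cyclically consecutive parts are completely joined.

Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $\chi_s'(G)\leq\Delta^2+\lfloor\Delta/2\rfloor^2$ if $G$ has maximum degree $\Delta$, see \cite{fsgt}. Chung, Gy\'arf\'as, Tuza, and Trotter \cite{cgtt} proved this when $\nu_s(G)=1$, and Lu, Qiao, Ying, and Song \cite{lqys} recently proved the corresponding bound for sets of edges that need pairwise distinct colors. For large $\Delta$, the best published general bound that we know is $1.3332\Delta^2$, due to Wang \cite{wang}, who builds on Luo, Yu, and Zhou \cite{lyz}. It implies $\nu_s(G)\geq n(G)/(2.6664\Delta)$ for $\Delta$-regular graphs. Sharp lower bounds on $\nu_s(G)$ are known for bipartite graphs \cite{fgst}, for maximum degree $3$ and $4$ \cite{jrs,jn}, and, in terms of the order, for graphs of large maximum degree without isolated vertices \cite{joos}. The extremal graphs in \cite{joos} are far from regular.

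Joos, Rautenbach, and Sasse \cite{jrs} showed that $\nu_s(G)\geq n(G)/6$ for cubic graphs, and asked for an extension to regular graphs of larger degree. They conjectured the bound $2n(G)/(5\Delta)$ for even $\Delta$, and the bound $n(G)/(2\Delta)$ for odd $\Delta$. The odd case is the more delicate one. For odd $\Delta$ no blow-up of $C_5$ is $\Delta$-regular, so the answer depends on how cheaply the missing edges can be supplied. We solve this problem for all large odd $\Delta$. For $\Delta=2r+1$, let
\begin{equation}\label{erho}
\rho=\rho(\Delta)=\max_{h\in\{1,\ldots,\Delta\}}\frac{rh+(5r+2)h(\Delta+1-h)}{r+h(\Delta+1-h)}.
\end{equation}
An integer $h$ is {\it optimal} if it attains this maximum.

\begin{theorem}\label{theorem1}
If $\Delta$ is a sufficiently large odd integer and $G$ is a $\Delta$-regular graph, then $\nu_s(G)\geq n(G)/\rho(\Delta)$.
\end{theorem}

As in \cite{jrs}, let $G_0$ be the blow-up of $C_5$ with parts of orders $r+1,r+1,r,r,r$ in cyclic order. The $r$ vertices of one part have degree $\Delta-1$, and all others have degree $\Delta$. Take $r$ copies of $K_h$ and $h(\Delta+1-h)$ copies of $G_0$. In every copy of $G_0$, join the $j$-th vertex of degree $\Delta-1$ to one vertex of the $j$-th copy of $K_h$, in such a way that the resulting connected graph is $\Delta$-regular. An induced matching has at most one edge inside each copy of $G_0$, and at most one edge meeting each copy of $K_h$. For optimal $h$, this shows that Theorem \ref{theorem1} is best possible. For $r=1$ and $h=2$, we obtain the extremal cubic graph of \cite{jrs}. For $h=r+2$, the fraction in (\ref{erho}) equals $2\Delta+\frac{r(r-1)}{r+3}$. Hence the conjectured bound $n(G)/(2\Delta)$ fails for every odd $\Delta\geq5$.

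Let $\kappa=(5r+2-\rho)/r$. Rearranging (\ref{erho}) gives
\begin{equation}\label{ekappa}
h+\kappa h(\Delta+1-h)\leq\rho\qquad\mbox{for }1\leq h\leq\Delta,
\end{equation}
with equality exactly if $h$ is optimal. Furthermore, as $r\to\infty$,
$$\kappa r=\min_h\frac{r(5r+2-h)}{r+h(2r+2-h)}\ \longrightarrow\ \min_{0<x<2}\frac{5-x}{x(2-x)}=\frac{4+\sqrt{15}}{2}=3.936\ldots$$
Thus $\rho=\frac12(5\Delta-5-\sqrt{15})+o(1)$. The Erd\H{o}s--Ne\v{s}et\v{r}il conjecture would only yield Theorem \ref{theorem1} with $\frac52\Delta-1+\frac1{2\Delta}$ in place of $\rho$.

Let ${\cal G}_\Delta$ be the class of $\Delta$-regular graphs that arise from a disjoint union of copies of $G_0$ and complete graphs of optimal orders by adding edges, each of which joins a copy of $G_0$ to one of the complete graphs. If such a graph $G$ involves $b$ copies of $G_0$ and complete graphs of orders $h_1,\ldots,h_k$, then $rb=\sum_i h_i(\Delta+1-h_i)$, and (\ref{ekappa}) gives $n(G)=\rho(b+k)\geq\rho\,\nu_s(G)$. We prove Theorem \ref{theorem1} in the following stronger form.

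\begin{theorem}\label{theorem2}
If $\Delta$ is a sufficiently large odd integer and $G$ is a $\Delta$-regular graph, then $n(G)\leq\rho(\Delta)\nu_s(G)$, with equality if and only if $G\in{\cal G}_\Delta$.
\end{theorem}

The proof first shows that the only obstacles to the bound are subgraphs that are very close to $G_0$. It then uses the edges leaving these subgraphs to gain further matching edges at exactly the right rate. The double counting in Claim \ref{c1} is modeled on the proof of the fractional version of Reed's conjecture \cite{mr}; local search was applied to induced matchings by Rautenbach \cite{rau}. The random selection extends the proof of the Caro--Wei bound by random orders \cite{as}. We also use the following theorem of Haxell \cite{hax}: if the vertex set of a graph of maximum degree at most $d\geq 1$ is partitioned into sets of order at least $2d$, then some independent set meets each of these sets.

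Section \ref{section2} contains the proof of Theorem \ref{theorem2}, and Section \ref{section3} discusses even degrees and what remains open.

\section{Proof of Theorem \ref{theorem2}}\label{section2}

For edges $e$ and $f$, let $c(e,f)$ be the number of pairs $(u,v)\in e\times f$ such that $u$ and $v$ are adjacent. The edges {\it conflict} if $c(e,f)\geq1$. Thus every edge conflicts with itself, and two edges form an induced matching exactly if they do not conflict. For a graph $B$ with $\nu_s(B)=1$ and an edge $e$ of $B$, let
$$\sigma_B(e)=\sum_{f\in E(B)}\big(2-c(e,f)\big).$$
Only edges $f$ with $c(e,f)=1$ contribute positively. Each of them contributes $1$, and joins a vertex with exactly one neighbor in $e$ to a vertex with no neighbor in $e$. We write $m(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. The first two claims hold for every $\Delta$.

\begin{claim}\label{c1}
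Let $H$ have maximum degree at most $\Delta$. If every induced subgraph $B$ of $H$ with $\nu_s(B)=1$ has an edge $e$ with $\sigma_B(e)\leq s$, then $2m(H)\leq(2\Delta^2+s)\nu_s(H)$.
\end{claim}
{\it Proof of Claim \ref{c1}:}
Let $D(e)$ be the number of edges of $H$ that conflict with $e$. Among the maximum induced matchings of $H$, choose $M$ with $\sum_{e\in M}D(e)$ minimum. For $e\in M$, let $B_e$ be induced by the vertices that have no neighbor in an edge of $M\setminus\{e\}$. The choice of $M$ implies that $\nu_s(B_e)=1$ and that $D(e)\leq D(e')$ for every edge $e'$ of $B_e$. Every edge of $H$ conflicts with an edge of $M$, and if it conflicts only with $e$, then it lies in $B_e$. Hence
$$2m(H)\leq\sum_{e\in M}\big(D(e)+m(B_e)\big).$$
Given $e\in M$, choose $e'$ with $\sigma_{B_e}(e')\leq s$. We have $\sum_{f\in E(H)}c(e',f)=\sum_{u\in e'}\sum_{x\in N_H(u)}d_H(x)\leq2\Delta^2$, and so
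$$D(e)\leq D(e')\leq2\Delta^2-\sum_{f\in E(B_e)}\big(c(e',f)-1\big).$$
Therefore $D(e)+m(B_e)\leq2\Delta^2+s$. $\Box$

\begin{claim}\label{c2}
If $B$ has maximum degree at most $\Delta$ and $\nu_s(B)=1$, then $B$ has an edge $e$ with $\sigma_B(e)\leq2\lfloor\Delta^2/4\rfloor$.
\end{claim}
{\it Proof of Claim \ref{c2}:}
Neighborhoods and degrees refer to $B$. Let $a$ be a vertex of maximum degree, and let $b$ have maximum degree among the neighbors of $a$. The set $I=V(B)\setminus(N(a)\cup N(b))$ is independent. Let $W$ be the set of vertices in $N(b)\setminus N(a)$ that have a neighbor in $I$. We show that $m(W,I)\leq\lfloor\Delta^2/4\rfloor$. About degrees we only use that $d(x)\leq d(a)$ for $x\in N(b)$. Hence the same argument applies with $a$ and $b$ exchanged, and the two bounds together prove the claim for $e=ab$.

We may assume that $W\neq\emptyset$. For $x\in W$, let $K(x)=N(a)\setminus N(x)$, $i(x)=|N(x)\cap I|$, and $j(x)=|N(x)\cap W|$. Since $d(x)\leq d(a)$,
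\begin{equation}\label{ebudget}
i(x)+j(x)\leq|K(x)|.
\end{equation}
The following facts hold because every two edges conflict and $a$ has no neighbor in $W\cup I$.
\begin{itemize}
\item[(a)] If $x\in W$ and $y\in I$ are adjacent, then $K(x)\subseteq N(y)$.
\item[(b)] If $x,x'\in W$ are adjacent, then $K(x)\cap K(x')=\emptyset$.
\item[(c)] If $x,x'\in W$ are not adjacent, then one of $N(x)\cap I$ and $N(x')\cap I$ contains the other.
\end{itemize}
Choose $x_0\in W$ with $q=i(x_0)$ maximum. Let $Y_0=N(x_0)\cap I$, $K=K(x_0)$, $k=|K|$, and $j=j(x_0)$. By (c), every edge between $W$ and $I$ has an end in $Y_0$ or in $N(x_0)\cap W$. By (a), every vertex of $Y_0$ has at most $\Delta-k$ neighbors in $W$. By (b) and (\ref{ebudget}), every $x\in N(x_0)\cap W$ satisfies $i(x)\leq\Delta-k$. Using $q+j\leq k$, we obtain
\begin{equation}\label{echain}
m(W,I)\leq q(\Delta-k)+j\min\{q,\Delta-k\}\leq q(\Delta-k+j)\leq q(\Delta-q)\leq\lfloor\Delta^2/4\rfloor.
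\end{equation}
This completes the proof. $\Box$

\medskip

\noindent From now on, $\Delta=2r+1$ and $r$ is large. Asymptotic notation refers to $r\to\infty$, and all implied constants are absolute. In particular, $3.9<\kappa r<4$ and $\rho>5r-2$. Indices of the five parts of a blow-up are taken modulo $5$.

A graph $B$ is {\it heavy} if it has maximum degree at most $\Delta$ and no isolated vertex, $\nu_s(B)=1$, and $\sigma_B(e)>\Delta(r-4)$ for every edge $e$. By Claim \ref{c1}, every graph $H$ of maximum degree at most $\Delta$ without a heavy induced subgraph satisfies
\begin{equation}\label{elight}
2m(H)\leq\Delta(5r-2)\nu_s(H).
\end{equation}

\begin{claim}\label{c3}
Every heavy graph contains an induced blow-up of $C_5$ whose parts have order at least $0.9r$.
\end{claim}
{\it Proof of Claim \ref{c3}:}
Suppose that there are counterexamples $B$ for arbitrarily large $r$. We use the notation from the proof of Claim \ref{c2}. A pair of disjoint vertex sets is {\it almost complete} if all but $o(r^2)$ of the possible edges between them are present.

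Since $\sigma_B(ab)>\Delta(r-4)$, we have $m(W,I)\geq r^2-O(r)$, and all terms of (\ref{echain}) differ by $O(r)$. The last three inequalities, read from right to left, give $q=r+O(\sqrt r)$, $k=q+j+O(1)$, and $j=O(\sqrt r)$. Hence $k=r+o(r)$ and $m(W,Y_0)=r^2+o(r^2)$. It follows that $Y_0$ has a subset $Y$ of order $r+o(r)$ in which every vertex has $r+o(r)$ neighbors in $W$. Every vertex of $Y$ is adjacent to all of $K$, so it has only $o(r)$ neighbors outside $W\cup K$.

Let $W'$ be the set of vertices of $W$ with a neighbor in $Y$. By (a), $|K(x)\setminus K|=o(r)$ for $x\in W'$. For $w\in K$, the set $J_w=\{x\in W':w\in K(x)\}$ is independent by (b). By (c), some vertex of $Y$ is adjacent to all of $J_w$, and so $|J_w|\leq\Delta-k$. Now (\ref{ebudget}) and $|W'|\leq\Delta$ imply
$$\sum_{x\in W'}\big(i(x)+j(x)\big)\leq\sum_{w\in K}|J_w|+o(r^2)\leq r^2+o(r^2).$$
Since $m(W',Y)=r^2+o(r^2)$, the set $W'$ spans only $o(r^2)$ edges. For $y,y'\in Y$, the sets $(N(y)\setminus N(y'))\cap W$ and $(N(y')\setminus N(y))\cap W$ are completely joined by (c), and their orders differ by $o(r)$. Hence both have order $o(r)$.

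Fix $y_0\in Y$, and let $X=N(y_0)\cap W$ and $L=N(a)\setminus K$. As $d(a)\geq d(y_0)\geq2r-o(r)$, the disjoint sets $L$, $X$, $Y$, and $K$ all have order $r+o(r)$. We have shown that the pairs $(L,X)$, $(X,Y)$, and $(Y,K)$ are almost complete. Let $S=L\cup X\cup Y\cup K$ and $A_0=V(B)\setminus S$.

There is an edge $xy$ with $x\in X$ and $y\in Y$ such that $N(x)\cup N(y)$ differs from $S$ in $o(r)$ vertices. Since $\sigma_B(xy)>\Delta(r-4)$, we obtain $m(S,A_0)\geq2r^2-o(r^2)$. The degree bound now forces both $m(L,A_0)$ and $m(K,A_0)$ to be $r^2+o(r^2)$. It also shows that only $o(r^2)$ edges meet $S$ without lying in one of the pairs $(A_0,L)$, $(L,X)$, $(X,Y)$, $(Y,K)$, $(K,A_0)$. Call these edges {\it wrong}. For a suitable $\eta=o(1)$, all but $o(r)$ vertices are incident with at most $\eta r$ wrong edges. Call such vertices {\it typical}.

Let $A$ be the set of typical vertices of $A_0$ that have a typical neighbor in $L$. Let $u\in A$, and let $l$ be such a neighbor. The edge $ul$ conflicts with all edges between $Y$ and $K$. Since $l$ has $o(r)$ neighbors in $Y\cup K$ and $u$ has $o(r)$ neighbors in $Y$, the vertex $u$ is adjacent to all but $o(r)$ vertices of $K$. In particular, $u$ has a typical neighbor in $K$, and the symmetric argument shows that $u$ is adjacent to all but $o(r)$ vertices of $L$. As $m(A,L)=r^2+o(r^2)$, we have $|A|=r+o(r)$.

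Thus cyclically consecutive sets among $A,L,X,Y,K$ form almost complete pairs, and by the degree bound their union spans only $o(r^2)$ further edges. Choosing one random vertex from each set, we find an induced cycle $v_0v_1v_2v_3v_4v_0$ such that, for every $i$, the set $U_i$ of vertices whose neighbors on the cycle are exactly $v_{i-1}$ and $v_{i+1}$ has order at least $r-o(r)$. The set $U_i$ is independent, because an edge inside $U_i$ would not conflict with $v_{i+2}v_{i+3}$. Vertices $u\in U_i$ and $u'\in U_{i+1}$ are adjacent, because $v_{i-1}u$ conflicts with $u'v_{i+2}$.

Finally, if $uu'$ is an edge between $U_i$ and $U_{i+2}$, then every edge between these two sets has an end in $(N(u)\cup N(u'))\cap(U_i\cup U_{i+2})$, a set of order $o(r)$. Deleting at most five such sets leaves the desired blow-up, a contradiction. $\Box$

\medskip

\noindent Let $G$ be a $\Delta$-regular graph. A {\it block} is an induced subgraph $B$ of $G$ that has no isolated vertex, satisfies $\nu_s(B)=1$, and contains a heavy induced subgraph.

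\begin{claim}\label{c4}
The vertex set of a block $B$ has a partition into independent sets $V_0,\ldots,V_4$ of order at least $r-3$ such that $V_i$ is completely joined to $V_{i+1}$ for every $i$.
\end{claim}
{\it Proof of Claim \ref{c4}:}
Let $B_0$ be a heavy induced subgraph of $B$, and let $U_0,\ldots,U_4$ be the parts of a blow-up in $B_0$ as in Claim \ref{c3}. No vertex is adjacent to all vertices of three parts. Let $V_i$ be the set of vertices of $B$ that are adjacent to all of $U_{i-1}\cup U_{i+1}$. The sets $V_i$ are disjoint, $U_i\subseteq V_i$, and a vertex of $V_i$ has at most $0.2r+1$ further neighbors.

Let $v$ be a vertex of $B$ outside the blow-up. If $v$ has no neighbor in the blow-up, then any neighbor of $v$ in $B$ is adjacent to a vertex cover of the blow-up, and hence to all vertices of three parts, which is impossible. So $v$ has a neighbor $u$ in some $U_j$. Since $uv$ conflicts with all edges between $U_{j+2}$ and $U_{j+3}$, the vertex $v$ is adjacent to all of $U_{j+2}$ or to all of $U_{j+3}$. Repeating this argument with a neighbor in that part shows that $v$ lies in some $V_i$.

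An edge inside $V_i$ would not conflict with some edge between $U_{i+2}$ and $U_{i+3}$, so $V_i$ is independent. For $v\in V_i$ and $v'\in V_{i+1}$, choose $u\in U_{i-1}\setminus N(v')$ and $u'\in U_{i+2}\setminus N(v)$. Since $uv$ conflicts with $u'v'$, the vertices $v$ and $v'$ are adjacent. Finally, if $e$ is an edge between $U_{i+2}$ and $U_{i+3}$, then all vertices of $B_0$ without a neighbor in $e$ lie in $V_i$. Hence $\Delta(r-4)<\sigma_{B_0}(e)\leq\Delta|V_i|$. $\Box$

\medskip

\noindent For a block $B$ with this partition, let $\delta_i=\Delta-|V_{i-1}|-|V_{i+1}|$. Every vertex of $V_i$ has exactly $\delta_i\leq7$ neighbors in $G$ outside $V_{i-1}\cup V_{i+1}$. Let
$$\delta(B)=\delta_0+\cdots+\delta_4=5\Delta-2n(B),$$
which is odd. The block is {\it full} if $\delta(B)=1$, and {\it short} otherwise. Let $s(B)$ be the number of edges of $G$ with exactly one end in $B$. Clearly, $s(B)=O(r)$.

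\begin{claim}\label{c5}
A full block $B$ is isomorphic to $G_0$ and satisfies $n(B)=\rho+\kappa s(B)$. A short block $B$ satisfies $n(B)+2\delta(B)+1\leq\rho+\kappa s(B)$.
\end{claim}
{\it Proof of Claim \ref{c5}:}
Call an edge between $V_i$ and $V_{i+2}$ a {\it chord}. In a full block only one $\delta_i$ is positive, so there is no chord, and the five equations defining the $\delta_i$ give the part sizes of $G_0$. Thus $s(B)=r$ and $n(B)=5r+2=\rho+\kappa r$.

Let $B$ be short, and let $\delta=\delta(B)$. Then $3\leq\delta\leq35$. The chords between two fixed sets pairwise conflict, and form an induced subgraph of maximum degree at most $7$. Hence there are $O(1)$ chords, and $s(B)\geq\delta r-O(1)$. Since $n(B)=5r+2-(\delta-1)/2$, we obtain
$$\rho+\kappa s(B)-n(B)\geq(\delta-1)\left(\kappa r+\tfrac12\right)-o(1)\geq4.4(\delta-1)-o(1)\geq2\delta+1.\quad\Box$$

\noindent Choose a family ${\cal B}$ of disjoint blocks that covers as many vertices as possible. From now on, a block means a member of ${\cal B}$. Let $R$ be the set of uncovered vertices. Then $G[R]$ has no heavy induced subgraph.

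A {\it link} is an edge between two different blocks. For $z\in R$, let $p_B(z)$ be the number of its neighbors in the block $B$, and let $p(z)=\sum_Bp_B(z)$. The vertex $z$ is a {\it hub} if $p(z)\geq1$. If $\ell$ is the number of links, then
\begin{equation}\label{estubs}
\sum_{B\in{\cal B}}s(B)=2\ell+\sum_{z\in R}p(z).
\end{equation}

In every full block $B$, fix an edge $f_B$ between its two parts of order $r+1$. The ends of $f_B$ have no neighbor outside $B$. The vertices of $B$ that do have a neighbor outside $B$ have exactly one, and they are adjacent neither to each other nor to an end of $f_B$.

An {\it option} is either a link, which {\it uses} the two blocks that it joins, or a pair $(z,B)$ of a hub and a block with $p_B(z)\geq1$, which {\it uses} $B$. With every option $o$ we associate an induced matching $M(o)$. It consists of one edge inside each block used by $o$, namely $f_B$ if the block $B$ is full, and of one {\it extra edge}. The extra edge is the link itself, or an edge from $z$ to $B$, respectively.

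Such a matching exists. For $o=(z,B)$ with $B$ full this is clear. For $o=(z,B)$ with $B$ short, the choice of ${\cal B}$ implies that $V(B)\cup\{z\}$ does not induce a subgraph with strong matching number $1$, so it contains an induced matching with two edges, one of which contains $z$. For a link with an end in the set $V_i$ of a short block, we choose an edge between $V_{i+2}$ and $V_{i+3}$, and only have to avoid $O(1)$ vertices. Let $F(o)$ be the set of the at most six vertices covered by $M(o)$.

A hub $z$ is {\it big} if $p(z)\geq r/10^4$, and {\it small} otherwise. Let $Z$ be the set of big hubs. For $z\in Z$, let $h(z)=1+|N(z)\cap Z|$ and $g(z)=|N(z)\cap(R\setminus Z)|$. Let $t=\lfloor r/12\rfloor$. We perform the following experiment, in which all random choices are independent.
\begin{itemize}
\item Every big hub $z$ receives a uniform label from $[0,1]$, and $\max\{0,t+1-h(z)\}$ further uniform dummy labels are drawn for it. It is {\it selected} if its label is smaller than its dummy labels and the labels of its neighbors in $Z$.
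\item Every small hub $z$ with fewer than $t/2$ neighbors in $Z$ is {\it activated} with probability $20p(z)/r^2$. It is {\it selected} if it is activated and has neither a selected neighbor in $Z$ nor an activated neighbor.
\item Every selected hub $z$ picks one block, where $B$ has probability $p_B(z)/p(z)$, and the option $(z,B)$ is {\it realized}. Every link is {\it realized} with probability $2/r^2$.
\end{itemize}
The selected hubs form an independent set. Let $P(z)$ be the probability that the hub $z$ is selected. For $z\in Z$, we have $P(z)=1/\max\{h(z),t+1\}$. Let $N$ be the number of realized options.

\begin{claim}\label{c6}
For every outcome, there is an induced matching $M_0$ with $|{\cal B}|+N-\Lambda$ edges, consisting of at most one edge inside each block and of extra edges of realized options, such that every short block meets at most one of these extra edges. Here $\Lambda\geq 0$ is a random variable whose expectation is at most $O(1/r^2)$ times the number of short blocks. Moreover, every block is used by a realized option with probability $O(1/r)$.
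\end{claim}
{\it Proof of Claim \ref{c6}:}
Let $\pi(o)=2/r^2$ for a link $o$. For $o=(z,B)$, let $\pi(o)=p_B(z)/(tp(z))$ if $z$ is big, and $\pi(o)=20p_B(z)/r^2$ if $z$ is small. An option $o$ is realized with probability at most $\pi(o)$.

Two distinct options $o$ and $o'$ are both realized with probability at most $2\pi(o)\pi(o')$. This needs an argument only if they belong to two non-adjacent big hubs. If both hubs are selected, then the larger of their labels is smaller than $t$ other specified labels, which has probability at most $2\int_0^1x(1-x)^t\,dx\leq2/t^2$.

Since $\pi(z,B)=O(p_B(z)/r^2)$ and $s(B)=O(r)$, the options that use a given block have total $\pi$-weight $O(1/r)$. This proves the last statement. The options of a given hub also have total weight $O(1/r)$. Hence
\begin{equation}\label{eweight}
\sum_{o:\,u\in F(o)}\pi(o)=O(1/r)\qquad\mbox{for every vertex }u.
\end{equation}

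Two distinct realized options {\it clash at} a short block $B$ if both use $B$, or if for one of them, say $o$, a vertex of $F(o)\cap V(B)$ has a neighbor outside $B$ that is covered by the matching of the other. The set $F(o)\cap V(B)$ has at most $21$ neighbors outside $B$. By (\ref{eweight}), the expected number of pairs that clash at $B$ is $O(1/r^2)$. Discard all options involved in a clash.

The matchings $M(o)$ of the remaining options, together with the edges $f_B$ of all full blocks, form an induced matching. Indeed, selected hubs are pairwise non-adjacent, and every conflict that involves a vertex of a short block is a clash. A vertex of a full block that lies on an extra edge has no other neighbor outside its block, and no matched neighbor inside it.

It remains to find edges in the short blocks that are not used by a remaining option. For a short block $B$ and an option $o$, let $N_o$ be the number of vertices of $B$ with a neighbor in $F(o)\setminus V(B)$. If $o$ is realized, we call these vertices {\it blocked}. Clearly, $N_o\leq\Delta+21$, and (\ref{eweight}) gives $\sum_o\pi(o)N_o\leq s(B)\cdot O(1/r)=O(1)$. So the sum of $N_oN_{o'}$ over ordered pairs of distinct realized options has expectation $O(1)$. If more than $2.5r$ vertices of $B$ are blocked, then this sum is at least $2.5r(2.5r-\Delta-21)\geq r^2$. This has probability $O(1/r^2)$, and in this case we give up $B$ if it has no edge yet.

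In every other short block without an edge, three of the five sets, and hence two consecutive ones, contain at least $14$ unblocked vertices each. The links form a graph of maximum degree at most $7$. By Haxell's theorem, we can choose one unblocked vertex from each of these two sets, for all these blocks simultaneously, such that no link joins two chosen vertices. This gives an edge in each of these blocks and completes $M_0$. Let $\Lambda$ be the number of discarded options plus the number of blocks given up. $\Box$

\medskip

\noindent Let $X$ be the set of vertices in $R\setminus Z$ that are selected hubs, or are adjacent to a selected hub, or are adjacent to a vertex of a short block that is covered by $M_0$. Let $R'=R\setminus(Z\cup X)$. No vertex of $R'$ is covered by $M_0$ or adjacent to a vertex covered by $M_0$, so
\begin{equation}\label{enu}
\nu_s(G)\geq|{\cal B}|+N-\Lambda+\nu_s(G[R']).
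\end{equation}
The edge of $M_0$ inside a short block $B$ has at most $\delta(B)$ neighbors in $R$, and a vertex of $B$ on an extra edge has at most $7$. Hence
\begin{equation}\label{eX}
{\mathbb E}|X|\leq\sum_{z\in Z}P(z)g(z)+\sum_{z\ {\rm small}}P(z)(\Delta+1)+\sum_{B\ {\rm short}}\big(\delta(B)+O(1/r)\big).
\end{equation}
At most $\sum_{z\in Z}g(z)+\Delta|X|+\sum_{z\ {\rm small}}p(z)$ edges leave $R'$. Summing the degrees over $R'$ and applying (\ref{elight}) to $G[R']$, we obtain
\begin{equation}\label{eR}
|R|\leq(5r-2)\nu_s(G[R'])+2|X|+\sum_{z\in Z}\left(1+\frac{g(z)}{\Delta}\right)+\sum_{z\ {\rm small}}\frac{p(z)}{\Delta}.
\end{equation}
For a hub $z$, let
$$T(z)=\begin{cases}
P(z)\big(\rho-2g(z)\big)-1-g(z)/\Delta-\kappa p(z)&\mbox{if $z$ is big,}\\
P(z)(\rho-2\Delta-2)-(\kappa+1/\Delta)p(z)&\mbox{if $z$ is small.}
\end{cases}$$
We have $n(G)=|R|+\sum_Bn(B)$ and ${\mathbb E}N=2\ell/r^2+\sum_zP(z)$. Combining Claims \ref{c5} and \ref{c6} with (\ref{estubs}), (\ref{enu}), (\ref{eX}), and (\ref{eR}), and taking expectations, we arrive at
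\begin{equation}\label{emain}
\begin{split}
\rho\,\nu_s(G)-n(G)\ \geq\ &(\rho-5r+2)\,{\mathbb E}\,\nu_s(G[R'])+2\ell\left(\frac{\rho}{r^2}-\kappa\right)\\
&+\sum_{B\ {\rm short}}\big(1-O(1/r)\big)+\sum_{z\ {\rm hub}}T(z).
\end{split}
\end{equation}
Since $\rho>5r-2$ and $\kappa<4/r$, the coefficients in the first three terms are positive. It remains to consider the hubs.

\begin{claim}\label{c7}
If $z$ is a big hub, then $T(z)\geq g(z)/(10\Delta)$. If $T(z)=0$, then $g(z)=0$, $h(z)>t$, and $h(z)$ is optimal.
\end{claim}
{\it Proof of Claim \ref{c7}:}
Let $h=h(z)$ and $g=g(z)$. Then $p(z)=\Delta+1-h-g$ and $h\leq\Delta$. If $h\leq t$, then
$$T(z)\geq\frac{\rho-2\Delta}{t+1}-2-\kappa\Delta\geq12-10-o(1)>1.$$
Now let $h>t$. Then $P(z)=1/h$, and
$$hT(z)=\big(\rho-h-\kappa h(\Delta+1-h)\big)+g\left(\kappa h-2-\frac h\Delta\right).$$
If $h\geq0.8r$, then $\kappa h>3.12$, so the second summand is at least $g/10$, and the claim follows from (\ref{ekappa}).

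If $h<0.8r$, then we consider the right hand side as a linear function of $g\in[0,\Delta+1-h]$. At $g=0$, its value is at least $5r-0.8r-4\cdot0.96r-O(1)>0.3r$. At $g=\Delta+1-h$, its value is $\rho-2g-h-hg/\Delta\geq\rho-2(\Delta+1)>r-6$. Hence $hT(z)>0.3r>g/10$. $\Box$

\begin{claim}\label{c8}
If $z$ is a small hub, then $T(z)+|N(z)\cap Z|/(10\Delta)>0$.
\end{claim}
{\it Proof of Claim \ref{c8}:}
Note that $\kappa+1/\Delta<4.5/r$ and $\rho-2\Delta-2>r-6$. If $|N(z)\cap Z|\geq t/2$, then $T(z)>-4.5/10^4$, while $t/(20\Delta)>1/500$.

Otherwise, $z$ has a selected neighbor in $Z$ with probability less than $1/2$, and an activated neighbor with probability at most $20\Delta/(10^4r)<0.01$. These events are independent of the activation of $z$. Hence $P(z)\geq6p(z)/r^2$, and
$$T(z)\geq\frac{6(r-6)p(z)}{r^2}-\frac{4.5p(z)}r>0.\quad\Box$$

\noindent Every edge between a big hub $z$ and a small hub is counted by $g(z)$. Therefore, Claims \ref{c7} and \ref{c8} imply that $\sum_zT(z)\geq0$, and that this inequality is strict if there is a small hub. By (\ref{emain}), we obtain $n(G)\leq\rho\,\nu_s(G)$.

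Suppose that equality holds. Then there is no link, no short block, and no small hub, and $T(z)=0$ for every $z\in Z$. By Claim \ref{c7}, no edge joins $Z$ to $R\setminus Z$. So $R'=R\setminus Z$ is the vertex set of a union of components of $G$, and the first term of (\ref{emain}) shows that it is empty. Thus $G$ consists of copies of $G_0$ and the set $Z$, and every edge leaving a copy of $G_0$ ends in $Z$.

Furthermore, no dummy labels are used, $\Lambda=0$, and (\ref{enu}) holds with equality almost surely. So $N$ does not depend on the order of the labels. If $zz'z''$ were an induced path in $G[Z]$, then two orders that begin with $z,z',z''$ and with $z,z'',z'$, and agree afterwards, would give different values of $N$. Hence the components of $G[Z]$ are complete. Their orders are optimal by Claim \ref{c7}, that is, $G\in{\cal G}_\Delta$.

Conversely, we have seen in the introduction that every $G\in{\cal G}_\Delta$ satisfies $n(G)\geq\rho\,\nu_s(G)$. This completes the proof of Theorem \ref{theorem2}. $\Box$

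\section{Conclusion}\label{section3}

For even degrees, the first two claims already suffice.

\begin{proposition}\label{proposition1}
If $\Delta\geq1$ and $G$ is a $\Delta$-regular graph, then $\nu_s(G)\geq\frac{2n(G)}{5\Delta}$.
\end{proposition}
{\it Proof:}
By Claim \ref{c2}, we may apply Claim \ref{c1} with $s=\Delta^2/2$. This gives $\Delta n(G)=2m(G)\leq\frac52\Delta^2\nu_s(G)$. $\Box$

\medskip

\noindent For even $\Delta$, this is the bound conjectured in \cite{jrs}, and the balanced blow-up of $C_5$ attains it. Together with Theorem \ref{theorem1}, it determines the least possible value of $\nu_s(G)/n(G)$ over $\Delta$-regular graphs for all but finitely many $\Delta$.

Our proof gives no explicit threshold in Theorem \ref{theorem1}, and it does not cover small odd degrees. For those, the supremum of $n(G)/\nu_s(G)$ lies between $\rho(\Delta)$ and $5\Delta/2$, and it equals $\rho(3)=6$ for cubic graphs by \cite{jrs}. We believe that it equals $\rho(\Delta)$ for every odd $\Delta\geq3$. The first open case is whether every $5$-regular graph $G$ satisfies $\nu_s(G)\geq5n(G)/52$.

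Finally, our results concern a single induced matching. They give no new upper bound on $\chi_s'(G)$, and they leave the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture open, even in its fractional form.

\end{document}
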